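# Tower-type lower bounds for the Ramsey numbers of daisies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_r(m;\ell)$ be the $\ell$-colour Ramsey number of daisies with petals of size $r$, a universe of $m$ points and an unrestricted kernel. The best known lower bound was a single exponential, and Pudlák, Rödl and Sales asked for a tower, or even a double exponential. We show that the tower height is exactly $r-1$ for every $\ell\ge4$, and at least $r-2$ for two colours. For fixed $r$ and $\ell\ge r2^{r+3}$ we show that $D_r(m;\ell)=t_{r-1}(\Theta(m))$.

## 1. Introduction

Write $[n]=\{0,\dots,n-1\}$, and let $X^{(r)}$ be the family of $r$-subsets of $X$. Put $t_0(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$.

An *$(r,m)$-daisy* [1] is a family $\{K\cup P:P\in M^{(r)}\}$, where $|M|=m$ and the *kernel* $K$ is disjoint from $M$. Let $D_r(m;\ell)$ be the least $n$ such that every $\ell$-colouring of all subsets of $[n]$ has a monochromatic $(r,m)$-daisy. Requiring $|K|=k$ defines $D_r(m,k;\ell)$, which is at least $D_r(m;\ell)$. The case $k=0$ is the classical Ramsey number $R_r(m;\ell)$.

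### Previous results

For $r\ge2$, the theorem of Erdős and Rado [6] gives
$$D_r(m;\ell)\le R_r(m;\ell)\le t_{r-1}(C_r\,m\,\ell\log\ell).\tag{1}$$
For $r\ge3$ and large $m$, the stepping-up lemma [5, 3] gives $R_r(m;2)\ge t_{r-2}(c_rm^2)$ and $R_r(m;4)\ge t_{r-1}(c_rm)$.

For daisies, the best previous lower bound known to me is
$$D_r(m;\ell)\ge \ell^{\,c_rm^{r-1}},$$
due to Pudlák, Rödl and Sales [8, Proposition 2.1]. They asked whether $D_r(m;2)$ grows like a tower whose height tends to infinity with $r$ [8, Problem 7.1]. They also asked whether $D_r(m;2)>2^{2^{\varepsilon m}}$ for some $r$ and $\varepsilon>0$ [8, Problem 7.2].

Tower bounds were known for kernels of a fixed size that is small compared with $m$:

- $D_r(m,k;\ell^r)\ge R_r(\lceil m/(k+1)\rceil;\ell)$, by [8, Theorem 2.7];
- $D_r(m,k;2)\ge t_{r-2}(ck^{-2}m^{2^{4-r}})$ for $m\ge m_0(r,k)$, by Sales [9].

### New results

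**Theorem 1.** For every $r\ge2$ there is $c_r>0$ such that, for all $m\ge3r-1$ and $\ell\ge r2^{r+3}$,
$$D_r(m;\ell)>t_{r-1}(c_r\,m\,\ell).$$

By (1), this is sharp up to a factor $O_r(\log\ell)$ at the top of the tower.

**Theorem 2.** For every $r\ge3$ there is $c_r>0$ such that, for all sufficiently large $m$,
$$D_r(m;2)>t_{r-2}\big(c_r\,m^{2\cdot3^{3-r}}\big)\qquad\text{and}\qquad D_r(m;4)>t_{r-1}\big(c_r\,m^{3^{2-r}}\big).$$
Moreover, $D_3(m;4)>2^{2^{c_3m}}$.

Theorem 2 answers both questions of [8] affirmatively, the second with $r=5$. With (1), it determines the tower height for every $\ell\ge4$. For two colours, the height $r-2$ is the largest known even for $R_r(m;2)$. Both theorems also bound $D_r(m,k;\ell)$, with no dependence on $k$.

**Corollary 3.**

(a) For each $r\ge2$ there is $C$ such that $R_r(m;\ell)\le D_r(m;\lceil C\ell\log\ell\rceil)$ for all $\ell\ge2$ and $m\ge3r-1$.

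(b) Fix $r$ and $m$ with $r+2\le m\le(3r+1)/2$. As $\ell\to\infty$,
$$D_r(m;\ell)=t_{m-r-1}(\ell^{1+o(1)}),\qquad\text{whereas}\qquad R_r(m;\ell)=t_{r-1}(\ell^{1+o(1)}).$$

A tower gap between $D_r$ and $R_r$ was found in [8, Theorem 2.2], for two colours and large $r$. Part (b) shows that for many colours, in the stated range, the gap is exactly $2r-m$ exponentials.

### Method and credit

We colour a set by summing a function $f$ over its $r$-subsets, as was done in [8] for "superdaisies". Alternating sums over octahedra, familiar from design theory [7], cancel every term that involves the kernel. It therefore suffices to find $f$ with a nonzero octahedral sum in every $m$-set.

For Theorem 1 we use a standard colouring of shift graphs (compare [2, 4]). The new point is that this colouring is alternately increasing and decreasing in its coordinates, which prevents cancellation in suitable octahedra. For Theorem 2 we prove a parity version of the stepping-up lemma of [5].

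## 2. Removing the kernel

Fix $r\ge2$. Ground sets are finite sets of nonnegative integers. The notation $f(x_1,\dots,x_s)$ stands for $f(\{x_1,\dots,x_s\})$ with $x_1<\dots<x_s$. We write $A<B$ if every point of $A$ precedes every point of $B$. Empty sets are ignored in chains of such inequalities.

An *$s$-octahedron* $O$ is a family of $s$ disjoint pairs. A *transversal* $T$ consists of one point from each pair. Its sign is $(-1)^j$, where $j$ is the number of pairs from which it takes the larger point. For a function $f$ from $s$-sets to an abelian group, put
$$\partial_Of=\sum_T\operatorname{sgn}(T)f(T).$$
Call $f$ *flat on $M$* if $\partial_Of=0$ for every $s$-octahedron $O$ in $M$. Flatness passes to subsets. It is also preserved by any relabelling of $M$, since this changes each $\partial_Of$ at most by a sign.

**Lemma 4.** Let $G$ be a finite abelian group. If $f:[n]^{(r)}\to G$ is flat on no $m$-set, then $D_r(m;|G|)>n$.

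*Proof.* Colour $X\subseteq[n]$ by $\chi(X)=\sum_{R\in X^{(r)}}f(R)$. If $K$ is disjoint from the points of an $r$-octahedron $O$, then
$$\sum_T\operatorname{sgn}(T)\,\chi(K\cup T)=\partial_Of.\tag{2}$$
Indeed, if an $r$-set $R$ misses some pair of $O$, then switching the choice in that pair cancels all occurrences of $f(R)$ on the left. If $R$ meets all $r$ pairs, then it is a transversal, and it occurs only for $T=R$.

If $\{K\cup P:P\in M^{(r)}\}$ is monochromatic, the left side of (2) vanishes for every $O$ in $M$. Thus $f$ is flat on $M$. ∎

Let $2\le s\le r$ and $g:[N]^{(s)}\to G$. The *paddings* of $g$ are the functions
$$g^{a,b}(x_1,\dots,x_r)=g(x_{a+1},\dots,x_{a+s}),\qquad a,b\ge0,\quad a+b=r-s.$$
Call $g$ *$w$-rough* if no padding of $g$ is flat on any $w$-subset of $[N]$. We use roughness in the following form.

**(R)** Let $g$ be $w$-rough, let $|Y|\ge w$, and let $\pi:Y\to[N]$ be strictly monotone. For $0\le a\le r-s$, the function
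$$(x_1,\dots,x_r)\mapsto g(\{\pi(x_{a+1}),\dots,\pi(x_{a+s})\})$$
is not flat on $Y$.

This holds because the function is a relabelling of $g^{a,b}$ if $\pi$ increases, and of $g^{b,a}$ if $\pi$ decreases.

**Lemma 5.** Let $O$ be an $s$-octahedron in $M$ containing the pairs $\{x,x'\}$ and $\{z,z'\}$, and let $Z$ be the set of its other points. Suppose that $M$ contains sets $U_0,U,W,W_0$, each of size $r-s$, with
$$U_0<x<x'<U<Z<W<z<z'<W_0.$$
If $\partial_Og\ne0$, then no padding of $g$ is flat on $M$.

*Proof.* Given $a+b=r-s$, shrink $U_0,U$ to size $a$ and $W,W_0$ to size $b$. Extend $O$ to an $r$-octahedron $O'$ by matching $U_0$ with $U$ and $W$ with $W_0$.

A transversal of $O'$ has $a+1$ points in $U_0\cup\{x,x'\}\cup U$, and $g^{a,b}$ uses only the largest of them. So the transversals meeting $U$ cancel under the exchange $x\leftrightarrow x'$. Among the rest, those meeting $W$ cancel similarly under $z\leftrightarrow z'$. The remaining transversals are the sets $U_0\cup T\cup W_0$, where $T$ is a transversal of $O$. Hence $\partial_{O'}g^{a,b}=\pm\partial_Og\ne0$. ∎

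**Lemma 6.** Let $s\in\{2,3\}$, $s\le r$, $w\ge16r$ and $h=\lfloor w^{s-1}/4^s\rfloor$. There is a $w$-rough function $g:[2^h]^{(s)}\to\mathbb Z_2$.

*Proof.* Choose $g$ uniformly at random. In a given $w$-set $M$, choose subsets
$$U_0<I_1<U<W<I_2<W_0\quad(s=2),\qquad U_0<I_1<U<I_2<W<I_3<W_0\quad(s=3),$$
where $U_0,U,W,W_0$ have size $r-s$ and each $|I_i|\ge w/4+1$. This is possible since $w\ge16r$.

Fix $p_i\in I_i$. Each choice of points $y_i\in I_i\setminus\{p_i\}$ gives an octahedron with pairs $\{p_i,y_i\}$. The set $\{y_1,\dots,y_s\}$ is a transversal of this octahedron and of none of the others. The corresponding sums are therefore independent uniform bits.

By Lemma 5, the probability that some padding is flat on $M$ is at most $2^{-(w/4)^s}\le2^{-hw}$. There are fewer than $2^{hw}$ choices of $M$. ∎

## 3. Many colours

### Alternating functions

Call an integer-valued function $f$ on $k$-sets *alternating* if, for each $i$, the quantity $(-1)^{k-i}f(x_1,\dots,x_k)$ is nondecreasing in $x_i$. Here the other points are fixed and the order of the points is preserved. A nondecreasing function of an alternating function is alternating.

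**Lemma 7.** Let $f_1,\dots,f_p$ be alternating functions on $M^{(r)}$. Suppose that any two values of $F=f_1+\dots+f_p$ differ by at most $H$, and let $q>2^{r-1}H$. Let $I$ be $M$ without its first $r-1$ and last $r-1$ points. If $F\bmod q$ is flat on $M$, then each $f_j$ is constant on $I^{(r)}$.

*Proof.* Let $v<v'$ be consecutive points of $I$, and let $T_0\subseteq I\setminus\{v,v'\}$ have size $r-1$. The set $M$ has at least $r-1$ points below $v$ and at least $r-1$ above $v'$. We can therefore find $r-1$ disjoint pairs, each with one point below $v$ and one above $v'$, that have $T_0$ as a transversal. Add the pair $\{v,v'\}$ to obtain an octahedron $O$.

For a transversal $T$ of the first $r-1$ pairs, let $\tau(T)$ be the number of its points above $v'$. Then
$$-\partial_OF=\sum_T\sum_{j=1}^p(-1)^{\tau(T)}\big(f_j(T\cup\{v'\})-f_j(T\cup\{v\})\big).$$
The moving point is in position $r-\tau(T)$, so every summand is nonnegative. The total is at most $2^{r-1}H<q$ and is divisible by $q$. Hence every summand is zero.

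In particular, $f_j(T_0\cup\{v\})=f_j(T_0\cup\{v'\})$. Such moves connect all $r$-subsets of $I$. ∎

### The construction

Let $\delta(u,v)$ be the position of the most significant binary digit in which $u$ and $v$ differ. The least significant digit has position $1$, and $\delta(u,u)=0$. As usual,
$$\delta(u,v)\ne\delta(v,y)\quad\text{and}\quad\delta(u,y)=\max\{\delta(u,v),\delta(v,y)\}\qquad(u<v<y).\tag{3}$$

Put $\Delta(u,v)=\operatorname{sgn}(v-u)\,\delta(u,v)$. By (3), $\Delta$ is nonincreasing in $u$ and nondecreasing in $v$. Also
$$\Delta(u,v)\ne\Delta(v,y)\qquad\text{whenever }u\ne v\text{ and }v\ne y,\tag{4}$$
since either the signs differ, or $u,v,y$ is monotone and (3) applies.

Given an integer $L\ge3$, set $n=t_{r-1}(L)$ and $L_k=2t_{r-k}(L)$. Define functions on subsets of $[n]$ by $\varphi_1(x)=x$ and, for $2\le k\le r$,
$$e_k(x_1,\dots,x_k)=\Delta\big(\varphi_{k-1}(x_1,\dots,x_{k-1}),\ \varphi_{k-1}(x_2,\dots,x_k)\big),\qquad \varphi_k=L_k+e_k.$$

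**Lemma 8.** For $1\le k\le r$:

(a) $0\le\varphi_k\le2L_k$;

(b) $\varphi_k(x_1,\dots,x_k)\ne\varphi_k(x_2,\dots,x_{k+1})$ whenever $x_1<\dots<x_{k+1}$;

(c) $\varphi_k$ is alternating.

In particular, each $e_k$ is alternating and nowhere zero, and $|e_r|\le2L$.

*Proof.* All three claims are clear for $k=1$. We use induction.

(a) With $t=t_{r-k}(L)\ge3$, we have $2L_{k-1}=2^{t+2}<2^{2t}=2^{L_k}$. Hence $|e_k|\le L_k$.

(b) This follows from (4).

(c) Move $x_i$ to the right. The second argument of $\Delta$ changes weakly in the direction $(-1)^{k-i}$, and the first changes weakly in the opposite direction. So $e_k$ changes weakly in the direction $(-1)^{k-i}$. ∎

This already gives the optimal tower height.

**Proposition 9.** For every integer $L\ge3$, we have $D_r(3r-1;\,2^{r+1}L+1)>t_{r-1}(L)$.

*Proof.* Let $q=2^{r+1}L+1$. If $e_r\bmod q$ were flat on a $(3r-1)$-set, then Lemma 7 with $H=4L$ would make $e_r$ constant on the $r$-subsets of an $(r+1)$-set. This contradicts Lemma 8(b). Now apply Lemma 4. ∎

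To gain the factor $m$ we need one more lemma.

**Lemma 10.** Let $J\subseteq[n]$ with $|J|\ge r$, and suppose that $e_k$ has constant sign on $J^{(k)}$ for every $2\le k\le r$. Then for each $1\le k\le r-1$ there are $i\in\{1,\dots,k\}$ and a strictly monotone function $\eta$ such that
$$\varphi_k(x_1,\dots,x_k)=\eta(x_i)\quad\text{on }J^{(k)}.$$
The domain $J'$ of $\eta$ is $J$ without its first $i-1$ and last $k-i$ points.

*Proof.* Suppose that $\varphi_k=\eta(x_i)$ for some function $\eta$, as is the case for $k=1$. Any $p$ points of $J'$ occur as $x_i,\dots,x_{i+p-1}$ in some $(k+p-1)$-subset of $J$. Since $e_{k+1}=\Delta(\eta(x_i),\eta(x_{i+1}))$ has constant nonzero sign, $\eta$ is strictly monotone.

Now let $k\le r-2$, and put $d(u,v)=\delta(\eta(u),\eta(v))$. Then $\varphi_{k+1}=L_{k+1}\pm d(x_i,x_{i+1})$ with a fixed sign. As $e_{k+2}$ has constant sign, one of the following holds for all $u<v<y$ in $J'$.

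- $d(u,v)<d(v,y)$. By (3), $d(u,y)=d(v,y)$, so $\varphi_{k+1}$ depends only on $x_{i+1}$.
- $d(u,v)>d(v,y)$. By (3), $d(u,y)=d(u,v)$, so $\varphi_{k+1}$ depends only on $x_i$.

This continues the induction. ∎

### Proof of Theorem 1

If $3r-1\le m<100r$, apply Proposition 9 with $L=\lfloor(\ell-1)/2^{r+1}\rfloor\ge\ell/2^{r+2}$.

Suppose now that $m\ge100r$. Put
$$w=m-4r,\qquad h=\lfloor w/16\rfloor,\qquad \nu=\lfloor\ell/2^{r+3}\rfloor,$$
and use the construction above with $L=h\nu$. By Lemma 6 there is a $w$-rough $g:[2^h]^{(2)}\to\mathbb Z_2$.

For $P=\{x_1<\dots<x_r\}$, write $\varphi_{r-1}(x_1,\dots,x_{r-1})$ and $\varphi_{r-1}(x_2,\dots,x_r)$ in base $2^h$. The most significant position in which they differ is
$$j(P)=\lceil |e_r(P)|/h\rceil\in\{1,\dots,2\nu\}.$$
Let $\gamma(P)$ be the value of $g$ on their two digits in this position. Define also
$$f_1(P)=\operatorname{sgn}(e_r(P))\,j(P),\qquad f_k(P)=\mathbf 1\big[e_k(x_{r-k+1},\dots,x_r)>0\big]\quad(2\le k\le r).$$
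These functions are alternating by Lemma 8. Any two values of $F=f_1+\dots+f_r$ differ by at most $H=4\nu+r$.

Let $q=2^{r-1}H+1$ and
$$f=(F\bmod q,\ \gamma):[n]^{(r)}\to\mathbb Z_q\times\mathbb Z_2.$$
This group has order $2q=2^{r+2}\nu+r2^r+2\le\ell$.

Suppose that $f$ is flat on an $m$-set. By Lemma 7, all the $f_k$ are constant on $I^{(r)}$ for a subset $I$ of size $m-2r+2$. Let $J$ be $I$ without its first $r$ points. For $k\le r$, every $k$-subset of $J$ is a final segment of an $r$-subset of $I$. Hence each $e_k$ has constant sign on $J^{(k)}$.

Lemma 10 with $k=r-1$ gives $i$, $\eta$ and $J'$, where $|J'|=m-4r+4\ge w$. Since $j(P)$ is constant on $J^{(r)}$, the most significant position in which two values of $\eta$ differ is the same for all pairs. Let $\pi(u)$ be the digit of $\eta(u)$ in that position. Then $\pi:J'\to[2^h]$ is strictly monotone, and on the $r$-subsets of $J'$ we have
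$$\gamma(x_1,\dots,x_r)=g(\{\pi(x_i),\pi(x_{i+1})\}).$$
By (R), $\gamma$ is not flat on $J'$, a contradiction.

Lemma 4 now gives $D_r(m;\ell)>t_{r-1}(h\nu)$, and $h\nu\ge m\ell/(20\cdot2^{r+4})$. ∎

### Proof of Corollary 3

Part (a) follows from Theorem 1 and (1).

For (b), taking complements turns $(r,m)$-daisies into $(m-r,m)$-daisies. Thus $D_r(m;\ell)=D_{m-r}(m;\ell)$, as observed in [8]. The hypotheses say that $m-r\ge2$ and $m\ge3(m-r)-1$, so Theorem 1 and (1) give the first estimate.

The second estimate is classical [4, 6]. It also follows from (1) and Lemma 8, since $e_r$ uses at most $4L$ colours and has no monochromatic $(r+1)$-set. ∎

## 4. Two and four colours

Positivity is not available modulo 2. We instead find a configuration whose octahedral sum is odd.

### Combs and forks

For a nonempty set $S$, put $\delta(S)=\delta(\min S,\max S)$. If $|S|\ge2$, the binary digit in position $\delta(S)$ splits $S$ into a *left child* and a *right child*. Repeating this, starting from a set $Y$, gives the *tree of $Y$*. Its nodes are intervals of $Y$ and its leaves are singletons. If $S$ is a node, $u\in S$ and $y\in Y\setminus S$, then $\delta(u,y)>\delta(S)$.

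The *gaps* of $\{x_1<\dots<x_s\}$ are the numbers $\delta_i=\delta(x_i,x_{i+1})$. The *inner* gaps are those with $1<i<s-1$. A set is a *comb* if its gaps are strictly monotone. By (3), subsets of combs are combs.

Suppose that a path from the root to a leaf takes $w$ steps to a left child. The leaf, together with one point from the right child at each of these steps, is a comb with $w+1$ points. The same holds with left and right exchanged. This gives the following fact.

**(P)** If $Y$ contains no comb with $w+1$ points, then every downward path in its tree has at most $2w-2$ steps.

A *fork* is a configuration $x<x'<A<B<z<z'$, with $|A|=|B|=r$, in which the numbers
$$\xi=\delta(x,x'),\quad\lambda=\delta(x',\min A),\quad\rho=\delta(\max A,\min B),\quad\mu=\delta(\max B,z),\quad\zeta=\delta(z,z')$$
satisfy
$$\delta(A)<\lambda<\rho<\xi\qquad\text{and}\qquad\delta(B)<\mu<\rho<\zeta.$$

**Lemma 11.** If $Y$ contains no fork and no comb with $w+1$ points, then $|Y|\le16rw^3$.

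*Proof.* Call a node *big* if it has more than $2rw$ points. Follow left children from a big node down to a leaf. By (P), some node on this path has a right child with at least $r$ points. So every big node contains some $x'<A$ with $|A|=r$ and $\delta(A)<\delta(x',\min A)$. Symmetrically, it contains some $B<z$ with $|B|=r$ and $\delta(B)<\delta(\max B,z)$.

Call a node *central* if it contains neither $\min Y$ nor $\max Y$. A central node $S$ cannot have two big children. Otherwise take $x',A$ in its left child and $B,z$ in its right child. With $x=\min Y$ and $z'=\max Y$, these form a fork in which $\rho=\delta(S)$.

Descendants of central nodes are central. Following the larger child at each step, we see from (P) that a central node has at most $1+(2w-2)\cdot2rw\le4rw^2$ points.

Finally, every point other than $\min Y$ and $\max Y$ lies in a central node hanging off the path from the root to one of these two leaves. Hence $|Y|\le2+2(2w-2)\cdot4rw^2\le16rw^3$. ∎

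### Stepping up

**Lemma 12.** Let $3\le s\le r$, let $G$ be $\mathbb Z_2$ or $\mathbb Z_2^2$, and let $g:[N]^{(s-1)}\to G$ be $w$-rough. Then there is a $20rw^3$-rough function $f$ on $[2^N]^{(s)}$. It takes values in $G$ if $s\ge4$, and in $G\times\mathbb Z_2$ if $s=3$.

*Proof.* Translate the ground set of $g$ to $\{1,\dots,N\}$. For an $s$-set $P$ with gaps $\delta_1,\dots,\delta_{s-1}$, put
$$\tilde g(P)=\begin{cases}g(\{\delta_1,\dots,\delta_{s-1}\})&\text{if $P$ is a comb,}\\0&\text{otherwise.}\end{cases}$$
Define $\theta(P)\in\mathbb Z_2$ by
$$\theta(P)=\begin{cases}1&\text{if $\delta_1>\delta_{s-1}$ and $\delta_{s-1}$ exceeds every inner gap,}\\0&\text{otherwise.}\end{cases}$$

For $s=3$, let $f=(\tilde g,\theta)$. For $s\ge4$, fix a nonzero $\omega\in G$ and let $f=\tilde g+\theta\omega$. Note that $\theta$ vanishes on combs when $s\ge4$.

Let $|M|=20rw^3$, and let $Y$ be $M$ without its first $r$ and last $r$ points. By Lemma 11, one of the following cases holds.

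**Case 1: $Y$ contains a comb $y_0<\dots<y_w$.**

If the gaps increase, put $\pi(y_j)=\delta(y_{j-1},y_j)$ for $1\le j\le w$. On $\{y_1,\dots,y_w\}$ we have $\delta(u,v)=\pi(v)$ for $u<v$, and hence
$$\tilde g^{a,b}(x_1,\dots,x_r)=g(\{\pi(x_{a+2}),\dots,\pi(x_{a+s})\}).$$
If the gaps decrease, put $\pi(y_j)=\delta(y_j,y_{j+1})$ for $0\le j<w$. On $\{y_0,\dots,y_{w-1}\}$ we similarly have
$$\tilde g^{a,b}(x_1,\dots,x_r)=g(\{\pi(x_{a+1}),\dots,\pi(x_{a+s-1})\}).$$
By (R), no padding of $\tilde g$ is flat on the comb. On the comb, $\tilde g$ is either $f$ or the first coordinate of $f$. So no padding of $f$ is flat on $M$.

**Case 2: $Y$ contains a fork.**

Match the last $s-2$ points of $A$ with the first $s-2$ points of $B$. Add the pairs $\{x,x'\}$ and $\{z,z'\}$ to obtain an $s$-octahedron $O$. The spare sets required by Lemma 5 exist, with $U\subseteq A$, $W\subseteq B$ and $U_0,W_0\subseteq M\setminus Y$. It therefore suffices to show that $\partial_Of\ne0$.

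A transversal consists of two endpoints and a middle part $Q\subseteq A\cup B$. Of the $2^{s-2}$ choices of $Q$, one lies in $A$, one lies in $B$, and the others are *mixed*. By (3), the gaps are as follows.

| Middle part | $\delta_1$ for $x$ / $x'$ | Inner gaps | $\delta_{s-1}$ for $z$ / $z'$ |
|---|---|---|---|
| $Q\subseteq A$ | $\xi$ / $\lambda$ | all less than $\lambda$ | $\rho$ / $\zeta$ |
| $Q\subseteq B$ | $\xi$ / $\rho$ | all less than $\mu$ | $\mu$ / $\zeta$ |
| mixed | $\xi$ / $\lambda$ | maximum $\rho$ | $\mu$ / $\zeta$ |

We count the transversals with $\theta=1$ according to their endpoints.

- Endpoints $x,z'$: either all $2^{s-2}$ choices of $Q$ or none, depending on whether $\xi>\zeta$.
- Endpoints $x',z'$: none.
- Endpoints $x,z$: exactly two, namely $Q\subseteq A$ and $Q\subseteq B$.
- Endpoints $x',z$: exactly one, namely $Q\subseteq B$.

The total is odd, so $\partial_O\theta=1$. This settles the case $s=3$.

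For $s\ge4$ we show in addition that $\partial_O\tilde g=0$. If $Q$ has at least two points in $A$, then $\delta_2$ is smaller than both $\delta_1$ and the later gap that leaves $A$. So the transversal is not a comb. The same holds if $Q$ has at least two points in $B$.

A transversal can therefore be a comb only if $s=4$ and $Q$ is one of the two mixed choices. For fixed endpoints, these two choices have identical gaps, so their contributions cancel in $G$. Thus $\partial_Of=\omega\ne0$. ∎

### Proof of Theorem 2

Let $s_0\in\{2,3\}$, and put
$$w=\big\lfloor m^{3^{s_0-r}}/(20r)\big\rfloor,\qquad h=\lfloor w^{s_0-1}/4^{s_0}\rfloor.$$
For large $m$, Lemma 6 gives a $w$-rough function $[2^h]^{(s_0)}\to\mathbb Z_2$. Apply Lemma 12 for $s=s_0+1,\dots,r$.

The successive roughness parameters satisfy $w_{s_0}=w$ and $20rw_s\le(20rw_{s-1})^3$. Hence $w_r\le(20rw)^{3^{r-s_0}}\le m$. We obtain a function on the $r$-subsets of $[t_{r-s_0+1}(h)]$ that is flat on no $m$-set. Its values lie in $\mathbb Z_2$ if $s_0=3$, and in $\mathbb Z_2^2$ if $s_0=2$. Lemma 4 gives the two displayed bounds.

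For the last assertion, let $r=3$ and $w=\lfloor m/16\rfloor$. Take $g$ from Lemma 6 with $s=2$, and let $f=(\tilde g,\theta)$ as in Lemma 12. Its ground set has size $t_2(\lfloor w/16\rfloor)$.

Suppose that $f$ is flat on an $m$-set $M$. By the argument of Case 1, $M$ contains no comb with $w+1$ points.

We claim that the tree of $M$ has no three disjoint nodes with at least three points each. Otherwise choose a triple in each of them. Two of these triples, $A<B$, satisfy $\theta(A)=\theta(B)$. Match $A$ with $B$ to form an octahedron $O$. The three transversals with exactly one point in $A$ have $\theta=1$, and those with exactly two have $\theta=0$. So $\partial_O\theta=\theta(A)+\theta(B)+3=1$, contradicting flatness.

The nodes with at least three points therefore lie on two downward paths. By (P), there are fewer than $4w$ of them. Every point of $M$ lies in a child of size at most two of one of these nodes. Thus $|M|<16w\le m$, a contradiction. Lemma 4 completes the proof. ∎

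## 5. What remains open

For $r\ge4$, the powers of $m$ in Theorem 2 are smaller than those known for $R_r$, and smaller than the power in Sales's bound for a fixed kernel size. It is natural to ask whether $D_r(m;2)\ge t_{r-2}(c_rm^2)$ and $D_r(m;4)\ge t_{r-1}(c_rm)$.

For fixed $r$ and $m$, with $\ell\to\infty$, we have determined the tower height outside the range $(3r+1)/2<m<3r-1$. I expect it to equal $\min(r,m-r)-1$ in that range too. The conjecture of [8] that $D_r(m;\ell)/R_r(m;\ell)\to0$ as $m\to\infty$ is not addressed here.
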